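# Kodaira vanishing fails in codimension two

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Throughout, $k$ is an algebraically closed field of characteristic $2$, $W$ is its ring of Witt vectors, and $\ell$ is an odd prime. For a smooth projective variety $Y$ we put $b_i(Y)=\dim H^i(Y,\mathbb Q_\ell)$. We call a vector bundle $E$ on $\mathbb P^n$ *strongly ample* if $E(-1)$ is generated by its global sections. Such a bundle is a quotient of a sum of copies of $\mathcal O(1)$, and so it is ample.

The main result is the following.

**Theorem (0.1).** *For every integer $q\ge2$ there is a strongly ample bundle of rank two on $\mathbb P^5$ whose general section vanishes on a smooth connected threefold $Y$ with*
$$h^2(Y,\mathcal O_Y(-m))=\binom{q+4-m}{5}\qquad\text{for }0\le m\le q-1 .$$
*In particular, Kodaira vanishing fails for the hyperplane bundle of a smooth subvariety of codimension two of a projective space.*

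The codimension is the least possible, because $H^i(Y,\mathcal O_Y(m))=0$ for $0<i<\dim Y$ when $Y$ is a hypersurface.

Over $\mathbb C$, Sommese [15] proved that the zero locus of a section of an ample bundle of rank $r$ on $\mathbb P^n$ has the integral cohomology of $\mathbb P^n$ in degrees less than $n-r$. The $\ell$-adic version holds over $k$. The next two theorems show that the de Rham version, and the version for Picard schemes, fail by an arbitrarily large amount.

**Theorem (0.2).** *The threefolds of theorem (0.1) have $b_2(Y)=1$ and $H^1_{dR}(Y)=0$, but*
$$\dim H^2_{dR}(Y)\ge\binom{q+4}{5}.$$
*The torsion submodule of $H^3_{\rm crys}(Y/W)$ needs at least $\binom{q+4}{5}-1$ generators.*

**Theorem (0.3).** *For every integer $q\ge2$ there is a strongly ample bundle of rank three on $\mathbb P^5$ whose general section vanishes on a smooth connected surface $Z$ with $b_1(Z)=0$ and*
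$$h^1(Z,\mathcal O_Z(-m))\ge\binom{q+4-m}{5}\qquad\text{for }0\le m\le q-1 .$$
*Hence $\operatorname{Pic}^0_Z$ is a non-reduced point whose tangent space has dimension at least $\binom{q+4}{5}$.*

The motivation is the problem of finding Barth–Lefschetz theorems valid in all characteristics, pursued by Bădescu [3] for formal functions and stratified bundles. Barth's theorem [4] compares the cohomology of a smooth complex $Y\subset\mathbb P^n$ with that of $\mathbb P^n$ in degrees at most $2\dim Y-n$. Schneider and Zintl [14] deduced it from Le Potier's vanishing theorem [10]. By corollary (3.3) below, that vanishing theorem is false over $k$ even on projective space.

These results fall short of deciding whether Barth's theorem itself holds for de Rham cohomology in positive characteristic. For our threefolds the failure occurs in degree $2$, which is inside Sommese's range but one step beyond Barth's. The results are also limited to characteristic $2$.

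Kodaira vanishing was first disproved by Raynaud [12]. Very ample counterexamples, in higher codimension, are due to Lauritzen and Rao [8]; see also Totaro [17].

The bundles from which we start are not new. The one of rank two is Tango's [16]. Faenzi [7] described it as the pull-back of a Cayley bundle [11] under an inseparable map to the five-dimensional quadric, and computed its cohomology table with a computer. The others come in the same way from the spinor bundle. We construct them all directly from a $2\times2$ matrix of square zero, a standard example in the theory of differential modules [2], which makes the cohomology easy to compute by hand. The use of power maps to magnify cohomology is modelled on the use of Frobenius in [1]. As far as I know, the three theorems above are new.

## 1. Background material

We collect the standard facts that will be used.

**Proposition (1.1).** *If $E$ is a strongly ample bundle of rank $r\le n$ on $\mathbb P^n$, the zero scheme of a general section is smooth of codimension $r$ at each of its points.*

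*Proof.* Since $E$ is a quotient of a sum of copies of $\mathcal O(1)$, the map $H^0(E)\to E/\mathfrak m_x^2E$ is onto for every closed point $x$. Consider the sections that vanish at $x$ and whose differential at $x$ is not onto. They form a subset of codimension $r+(n-r+1)=n+1$. As $x$ moves in an $n$-dimensional variety, a general section lies in none of these subsets. Q.E.D.

**Theorem (1.2)** (Sommese [15], Lazarsfeld [9]). *Let $Y$ be the zero locus of a section of an ample bundle of rank $r$ on $\mathbb P^n$. Then $H^i(\mathbb P^n,\mathbb Q_\ell)\to H^i(Y,\mathbb Q_\ell)$ is bijective for $i<n-r$. In particular $Y$ is non-empty and connected if $r<n$.*

This is usually stated over $\mathbb C$, so a proof over $k$ is given in the appendix.

**(1.3)** Let $R=k[T_0,\dots,T_5]$ and $B=R/(T_0^q,\dots,T_5^q)$. Let $\varphi:\mathbb P^5\to\mathbb P^5$ be the finite $k$-morphism that raises each coordinate to the $q$-th power. The monomials with all exponents less than $q$ form a basis of $R$ over $k[T_0^q,\dots,T_5^q]$. Hence
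$$\varphi_*\mathcal O(d)\cong\bigoplus_j\mathcal O(j)\otimes_k B_{d-qj}.$$
By the projection formula, every vector bundle $G$ on $\mathbb P^5$ satisfies
$$H^i\big((\varphi^*G)(d)\big)\cong\bigoplus_jH^i(G(j))\otimes_kB_{d-qj}.\tag{1.3.1}$$
Here $B_a=0$ for $a<0$, and $\dim B_a=\binom{a+5}{5}$ for $0\le a<q$.

The next statement is a special case of a theorem of Schneider [13]. We include the proof to show that the characteristic plays no role.

**Proposition (1.4).** *If $Y\subset\mathbb P^n$ is smooth and connected, and $2\dim Y>n$, then $H^0(Y,\Omega^1_Y)=0$.*

*Proof.* Let $\mathcal P$ be the bundle of first order principal parts of $\mathcal O_Y(1)$. It is a quotient of $\mathcal O_Y^{n+1}$ and contains $\Omega_Y^1(1)$. Its projective bundle of quotients is therefore a smooth subvariety $\mathcal T\subset Y\times\mathbb P^n$ of dimension $2\dim Y$, and
$$H^0(Y,\Omega^1_Y)\subset H^0(Y,\mathcal P(-1))=H^0(\mathcal T,\mathcal O(-1,1)).$$
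Since $\dim\mathcal T>n$, every point of $\mathcal T$ lies on an integral projective curve contained in a fibre of $\mathcal T\to\mathbb P^n$. The bundle $\mathcal O(-1,1)$ has negative degree on such a curve. So each of its sections vanishes at every point of $\mathcal T$. Q.E.D.

**(1.5)** Let $Y$ be smooth and projective, and let $Y'$ be its Frobenius twist. The Cartier isomorphism gives the conjugate spectral sequence (see [6])
$$E_2^{ab}=H^a(Y',\Omega^b_{Y'})\Longrightarrow H^{a+b}_{dR}(Y).\tag{1.5.1}$$
The groups $H^a(Y',\Omega^b_{Y'})$ and $H^a(Y,\Omega^b_Y)$ have the same dimension.

Let $t_i$ be the minimal number of generators of the torsion submodule of $H^i_{\rm crys}(Y/W)$. The module $H^i_{\rm crys}(Y/W)$ has rank $b_i(Y)$, so the universal coefficient theorem for crystalline cohomology [5] gives
$$\dim H^i_{dR}(Y)=b_i(Y)+t_i+t_{i+1}.\tag{1.5.2}$$

## 2. Proof of theorem (0.1)

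We use coordinates $x_1,y_1,x_2,y_2,x_3,y_3$ on $\mathbb P^5$. Thus $R=A_1\otimes_kA_2\otimes_kA_3$, where $A_i=k[x_i,y_i]$. We use repeatedly that $H^i(\mathbb P^5,\mathcal O(j))=0$ for $1\le i\le4$ and all $j$.

**(2.1)** Consider the endomorphism
$$M_i=\begin{pmatrix}x_iy_i&x_i^2\\ y_i^2&x_iy_i\end{pmatrix}=\begin{pmatrix}x_i\\ y_i\end{pmatrix}\begin{pmatrix}y_i&x_i\end{pmatrix}$$
of $A_i^2$. Its square is zero because $2x_iy_i=0$. Let $M_i$ act on the $i$-th factor of $R^8=A_1^2\otimes_kA_2^2\otimes_kA_3^2$, and put
$$D=M_1+M_2+M_3 .$$
The three summands commute and the characteristic is $2$, so $D^2=0$.

Index the standard basis of $R^8$ by the subsets $I\subset\{1,2,3\}$, where $i\in I$ means that the second basis vector is taken in the $i$-th factor. With $t=\sum x_iy_i$ we have
$$De_I=t\,e_I+\sum_{i\notin I}y_i^2\,e_{I\cup\{i\}}+\sum_{i\in I}x_i^2\,e_{I\setminus\{i\}}.\tag{2.1.1}$$
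All the $e_I$ are given degree $0$.

**Proposition (2.2).** *The graded module $\ker D/\operatorname{im}D$ is one-dimensional and lies in degree $3$. At every point of $k^6\setminus\{0\}$ the matrix $D$ has kernel equal to its image, hence rank $4$.*

*Proof.* The kernel of $M_i$ is freely generated by the vector $u_i=(x_i,y_i)$, and its image is $x_iA_iu_i+y_iA_iu_i$. So the homology of $M_i$ is one-dimensional, in degree $1$.

As a graded vector space with a differential, $A_i^2$ is therefore the direct sum of $ku_i$ and a contractible summand. A tensor product with a contractible factor is contractible. Hence the homology of $D$ is spanned by $u_1\otimes u_2\otimes u_3$.

For the second assertion, let $N_i=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$ and its transpose $N_i'$ act on the $i$-th factor. They commute with $M_j$ for $j\ne i$. A direct calculation in the $i$-th factor then gives
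$$DN_i+N_iD=x_i^2,\qquad DN_i'+N_i'D=y_i^2 .$$
Thus $D$ is exact at any point where some coordinate is non-zero. Q.E.D.

**(2.3)** By proposition (2.2),
$$S=\ker\big(D:\mathcal O^8\to\mathcal O(2)^8\big)=\operatorname{im}\big(D:\mathcal O(-2)^8\to\mathcal O^8\big)$$
is a subbundle of rank $4$ of $\mathcal O^8$, and there is an exact sequence
$$0\to S\to\mathcal O^8\to S(2)\to0 .$$
Taking determinants gives $\det S=\mathcal O(-4)$.

The cohomology sequence identifies $H^1(S(j))$ with the part of degree $j+2$ of $\ker D/\operatorname{im}D$. It also gives $H^{i+1}(S(j))\cong H^i(S(j+2))$ for $1\le i\le3$. Therefore, for $1\le i\le4$,
$$h^i(S(j))=\begin{cases}1&\text{if }j=3-2i,\\0&\text{otherwise.}\end{cases}\tag{2.3.1}$$

**(2.4)** We now lower the rank twice. Let $\lambda:\mathcal O^8\to\mathcal O$ send $e_\emptyset$ and $e_{\{1,2,3\}}$ to $1$, and the other basis vectors to $0$. Write $i^c$ for the complement of $\{i\}$ in $\{1,2,3\}$. By (2.1.1),
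$$\lambda(De_{\{i\}})=x_i^2,\qquad\lambda(De_{i^c})=y_i^2 .$$
Hence $\lambda:S\to\mathcal O$ is onto. Its kernel $G$ is a bundle of rank $3$ with $\det G=\mathcal O(-4)$.

Next put $v=e_\emptyset+e_{\{1,2,3\}}$. Then
$$Dv=tv+\sum_iy_i^2e_{\{i\}}+\sum_ix_i^2e_{i^c}.$$
This vector vanishes nowhere on $\mathbb P^5$, and $\lambda(Dv)=2t=0$. So it defines a subbundle $\mathcal O(-2)\subset G$. The quotient $C$ has rank $2$, and $\det C=\mathcal O(-2)$.

The exact sequences
$$0\to G\to S\to\mathcal O\to0,\qquad 0\to\mathcal O(-2)\to G\to C\to0$$
give
$$H^i(C(j))\cong H^i(G(j))\cong H^i(S(j))\qquad\text{for }i=2,3\text{ and all }j.\tag{2.4.1}$$

**Proposition (2.5).** *The bundles $G^*$ and $T=C(4)$ are globally generated. Moreover:*

*(a) $H^3(T^*(j))$ and $H^2(G(j))$ are one-dimensional for $j=-1$, and zero otherwise;*

*(b) $H^2(T^*(j))$ and $H^2((\wedge^2G)(j))$ are zero for $j\neq1$.*

*Proof.* Since $G$ is a subbundle of $\mathcal O^8$, its dual is globally generated. So are $\wedge^2G^*\cong G(4)$ and its quotient $T$.

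We have $\det T=\mathcal O(6)$, whence $T^*\cong C(-2)$. The assertions about the cohomology of $T^*$ and $G$ now follow from (2.3.1) and (2.4.1).

Finally, $\wedge^2G\cong G^*(-4)$. By Serre duality, $H^2((\wedge^2G)(j))$ is dual to $H^3(G(-2-j))$, which vanishes unless $j=1$. Q.E.D.

The point of (a) is that the non-zero groups occur at a strictly negative twist. Pulling back by $\varphi$ enlarges this margin, and we can spend part of it to obtain smooth zero loci.

**(2.6)** Put $E=(\varphi^*T)(1)$. This bundle is strongly ample. By proposition (1.1) and theorem (1.2), a general section vanishes on a smooth connected threefold $Y$. The Koszul resolution
$$0\to\det E^*\to E^*\to\mathcal O\to\mathcal O_Y\to0$$
gives
$$H^i(Y,\mathcal O_Y(-m))\cong H^{i+1}(E^*(-m))\qquad\text{for }i=1,2 .$$
Now $E^*(-m)=(\varphi^*T^*)(-1-m)$. By (1.3.1) and proposition (2.5)(a),
$$H^2(Y,\mathcal O_Y(-m))\cong H^3(E^*(-m))\cong B_{q-1-m}.\tag{2.6.1}$$
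For $0\le m\le q-1$ this space has dimension $\binom{q+4-m}{5}$. This proves theorem (0.1). Q.E.D.

## 3. Proofs of theorems (0.2) and (0.3) and other consequences

**(3.1)** *Proof of theorem (0.2).* Theorem (1.2) gives $b_1(Y)=0$ and $b_2(Y)=1$. By (2.6), (1.3.1) and proposition (2.5)(b),
$$H^1(Y,\mathcal O_Y)\cong H^2(T^*(1))\otimes_kB_{-1-q}=0 .$$
By proposition (1.4), $H^0(Y,\Omega^1_Y)=0$. The spectral sequence (1.5.1) therefore gives $H^1_{dR}(Y)=0$, and then (1.5.2) gives $t_2=0$.

The only differential of (1.5.1) that can reach $E_2^{20}$ starts from $E_2^{01}$, which is zero. So $E_2^{20}$ injects into $H^2_{dR}(Y)$, and
$$\dim H^2_{dR}(Y)\ge h^2(Y,\mathcal O_Y)=\binom{q+4}{5}.$$
Finally, (1.5.2) gives $t_3=\dim H^2_{dR}(Y)-1$. Q.E.D.

**(3.2)** *Proof of theorem (0.3).* Put $F=(\varphi^*G^*)(1)$. This bundle is strongly ample of rank $3$. By proposition (1.1) and theorem (1.2), a general section vanishes on a smooth connected surface $Z$ with $b_1(Z)=0$.

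Break its Koszul resolution into
$$0\to\det F^*\to\wedge^2F^*\to K\to0,\qquad0\to K\to F^*\to\mathcal I_Z\to0 .$$
Let $m\ge0$. Since $(\wedge^2F^*)(-m)=(\varphi^*\wedge^2G)(-2-m)$, formula (1.3.1) and proposition (2.5)(b) give
$$H^2(K(-m))\cong H^2\big((\wedge^2F^*)(-m)\big)\cong H^2\big((\wedge^2G)(1)\big)\otimes_kB_{-2-m-q}=0 .$$
Using proposition (2.5)(a), we obtain an injection
$$B_{q-1-m}\cong H^2(F^*(-m))\hookrightarrow H^2(\mathcal I_Z(-m))\cong H^1(Z,\mathcal O_Z(-m)).\tag{3.2.1}$$
This is the required inequality.

The connected group scheme $\operatorname{Pic}^0_Z$ has dimension $b_1(Z)/2=0$, and its tangent space is $H^1(Z,\mathcal O_Z)$. The last assertion follows by taking $m=0$. Q.E.D.

Le Potier's theorem [10] implies that $H^i(X,V^*)=0$ for $i\le n-r$, whenever $V$ is an ample bundle of rank $r$ on a smooth complex projective variety $X$ of dimension $n$.

**Corollary (3.3).** *This statement is false on $\mathbb P^5_k$ for strongly ample bundles of ranks $2$ and $3$, and $h^{5-r}(V^*)$ is unbounded in both cases.*

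*Proof.* By (2.6.1) and (3.2.1), $h^3(E^*)=h^2(F^*)=\binom{q+4}{5}$. Q.E.D.

**Corollary (3.4).** *The surfaces of theorem (0.3) do not lift to $W/4W$.*

*Proof.* By Raynaud's vanishing theorem ([6], 2.8), a smooth projective surface that lifts to $W/4W$ has $H^1(L^{-1})=0$ for every ample line bundle $L$. But $H^1(Z,\mathcal O_Z(-1))\ne0$. Q.E.D.

**Example.** Let $h$ be the hyperplane class. The exact sequence in (2.3) gives
$$\operatorname{ch}(S)=\frac{8}{1+e^{2h}}\equiv4-4h\pmod{h^3}.$$
Hence $\operatorname{ch}(C)\equiv2-2h-2h^2$. So $C$ has Chern classes $(-2,4)$, and $T$ has Chern classes $(6,12)$. The threefold of theorem (0.1) therefore has degree $c_2(E)=12q^2+6q+1$.

For $q=2$ we get a smooth threefold of degree $61$ in $\mathbb P^5$ with
$$\omega_Y=\mathcal O_Y(8),\qquad b_2(Y)=1,\qquad h^2(\mathcal O_Y)=6,\qquad h^2(\mathcal O_Y(-1))=1 .$$

## Appendix

We prove theorem (1.2) by Lazarsfeld's argument [9].

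Let $s$ be a section of an ample bundle $V$ of rank $r$ on $\mathbb P^n$, with zero locus $Y$. It defines a section of the ample line bundle $\mathcal O(1)$ on the bundle $\mathbb P(V)$ of rank one quotients. The open set $U$ where that section does not vanish is smooth and affine, of dimension $n+r-1$. By Artin's vanishing theorem and Poincaré duality,
$$H^j_c(U,\mathbb Q_\ell)=0\qquad\text{for }j<n+r-1.$$

The projection maps $U$ onto $\mathbb P^n\setminus Y$, and is a Zariski locally trivial bundle with fibre $\mathbb A^{r-1}$. Hence, up to a Tate twist,
$$H^i_c(\mathbb P^n\setminus Y,\mathbb Q_\ell)\cong H_c^{i+2r-2}(U,\mathbb Q_\ell).$$
This group vanishes for $i\le n-r$. The exact sequence
$$H^i_c(\mathbb P^n\setminus Y)\to H^i(\mathbb P^n)\to H^i(Y)\to H^{i+1}_c(\mathbb P^n\setminus Y)$$
now gives the theorem. Q.E.D.

## References

1. D. Arapura, *Frobenius amplitude and strong vanishing theorems for vector bundles*, Duke Math. J. 121 (2004).
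2. L. Avramov, R.-O. Buchweitz, S. Iyengar, *Class and rank of differential modules*, Invent. Math. 169 (2007).
3. L. Bădescu, *Algebraic Barth–Lefschetz theorems*, arXiv:alg-geom/9505010.
4. W. Barth, *Transplanting cohomology classes in complex-projective space*, Amer. J. Math. 92 (1970).
5. P. Berthelot, A. Ogus, *Notes on crystalline cohomology*, Princeton, 1978.
6. P. Deligne, L. Illusie, *Relèvements modulo $p^2$ et décomposition du complexe de de Rham*, Invent. Math. 89 (1987).
7. D. Faenzi, *A geometric construction of Tango bundle on $\mathbb P^5$*, arXiv:math/0111207.
8. N. Lauritzen, A. P. Rao, *Elementary counterexamples to Kodaira vanishing in prime characteristic*, arXiv:alg-geom/9604012.
9. R. Lazarsfeld, *Positivity in algebraic geometry II*, Springer, 2004, §7.1.
10. J. Le Potier, *Annulation de la cohomologie à valeurs dans un fibré vectoriel holomorphe positif de rang quelconque*, Math. Ann. 218 (1975).
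11. G. Ottaviani, *On Cayley bundles on the five-dimensional quadric*, Boll. Un. Mat. Ital. A (7) 4 (1990).
12. M. Raynaud, *Contre-exemple au "vanishing theorem" en caractéristique $p>0$*, in *C. P. Ramanujam, a tribute*, Springer, 1978.
13. M. Schneider, *Symmetric differential forms as embedding obstructions and vanishing theorems*, J. Algebraic Geom. 1 (1992).
14. M. Schneider, J. Zintl, *The theorem of Barth–Lefschetz as a consequence of Le Potier's vanishing theorem*, Manuscripta Math. 80 (1993).
15. A. J. Sommese, *Submanifolds of abelian varieties*, Math. Ann. 233 (1978).
16. H. Tango, *On morphisms from projective space $\mathbb P^n$ to the Grassmann variety $Gr(n,d)$*, J. Math. Kyoto Univ. 16 (1976).
17. B. Totaro, *The failure of Kodaira vanishing for Fano varieties, and terminal singularities that are not Cohen–Macaulay*, arXiv:1710.04364.
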